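\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Bes}{B^{Q/p}_{p,p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Schatten classes and Riesz commutators]{Schatten classes and Riesz commutators on the Heisenberg group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Lacey and Li proved that the commutator of a function $b$ with a Riesz transform on $\HH^n$ lies in the Schatten class $S^p$ exactly when $b$ lies in a Besov space, if $p>2n+2$, or is constant, if $p\le 2n+2$. We give a short proof. Both norm estimates come from splitting the commutator into a part of small operator norm and a Hilbert--Schmidt part. No dyadic structure, medians, nearly weakly orthogonal sequences or interpolation theorems are used.
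\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On Euclidean space, boundedness and compactness of the commutator of a function $b$ with a Riesz transform are governed by the mean oscillation of $b$ \cite{CRW,U}. Summability of its singular values is governed by Besov norms, in the following way.
\begin{itemize}
\item On the line, Peller \cite{P} showed that the Schatten class $S^p$, $1\le p<\infty$, corresponds to symbols in $B^{1/p}_{p,p}(\R)$.
\item On $\R^n$, $n\ge2$, Janson and Wolff \cite{JW} showed that $S^p$ corresponds to $B^{n/p}_{p,p}(\R^n)$ for $p>n$, and to the constants for $p\le n$. Rochberg and Semmes \cite{RS} gave a second proof, based on nearly weakly orthogonal (NWO) sequences.
\end{itemize}
Fan, Lacey and Li \cite{FLL} proved the analogue of the second result on the Heisenberg group. The purpose of this paper is to give an elementary proof of their theorem.

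The Heisenberg group $\HH^n$ is $\C^n\times\R$ with the product and homogeneous norm
\[
(z,t)(z',t')=\Big(z+z',\,t+t'+2\Im\sum_{j=1}^n z_j\overline{z_j'}\Big),
\qquad \rho(z,t)=\max\{|z|,|t|^{1/2}\}.
\]
We write $Q=2n+2$ and $d(x,y)=\rho(y^{-1}x)$. Let $X_1,\dots,X_{2n}$ be the standard left-invariant horizontal vector fields and $\Delta_\HH=\sum_\ell X_\ell^2$. The Riesz transforms are $R_\ell=X_\ell(-\Delta_\HH)^{-1/2}$, and $[b,R_\ell]f=bR_\ell f-R_\ell(bf)$.

\begin{definition}
Let $Q\le p<\infty$. A function $b\in L^1_{\loc}(\HH^n)$ belongs to $\Bes(\HH^n)$ if
\begin{equation}\label{e:besov}
\|b\|_{\Bes}^p:=\int_{\HH^n}\frac{\|b(\cdot\,h)-b\|_p^p}{\rho(h)^{2Q}}\,dh
=\iint\frac{|b(x)-b(y)|^p}{d(x,y)^{2Q}}\,dx\,dy<\infty.
\end{equation}
\end{definition}

The double integral is the quantity estimated in \cite{FLL}, although the definition there is printed with the increments $b(h\,\cdot)-b$. Those increments go with right-invariant vector fields, and the inversion $x\mapsto x^{-1}$ exchanges the two conventions.

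\begin{theorem}[Fan--Lacey--Li]\label{main}
Let $b\in L^1_{\loc}(\HH^n)$ be complex-valued and let $1\le\ell\le2n$.
\begin{enumerate}
\item For $2n+2<p<\infty$, we have $[b,R_\ell]\in S^p$ if and only if $b\in\Bes(\HH^n)$, and
$\|[b,R_\ell]\|_{S^p}\approx\|b\|_{\Bes}$.
\item For $0<p\le 2n+2$, we have $[b,R_\ell]\in S^p$ if and only if $b$ is almost everywhere constant.
\end{enumerate}
\end{theorem}

The theorem has since been extended to stratified groups by Li, Xiong and Yang \cite{LXY}, and to metric measure spaces by Hyt\"onen \cite{H2}. In these works and in \cite{FLL}, necessity is proved with dyadic cubes or tiles and NWO sequences. The usual tools for recovering the oscillation of $b$ on a cube are the median method, its complex version \cite{WZ,HW}, and approximate weak factorisation \cite{H1}. The shortest route to sufficiency that we know is that of \cite{JW}, followed in \cite{FLL,LXY} and developed further in \cite{H3}. It combines a weak-type form of Russo's inequality \cite{Ru} with interpolation of Schatten classes and of Besov spaces. Part (2) is obtained by Taylor expansion in \cite{FLL}, and in \cite{H2} from a theorem of Hyt\"onen and Korte \cite{HK} on spaces with a Poincar\'e inequality.

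Since $Q\ge4$, it is enough to work with exponents $p>2$. For these, the $S^p$ norm of $T$ can be computed from the splittings $T=A+H$ in which $\|A\|\le\tau$ and $H$ is Hilbert--Schmidt (Lemma~\ref{split}). We use this one fact in both directions.
\begin{itemize}
\item For necessity, we pair the commutator with the kernel $b(u)-b(v)$ on a product of two balls. This kernel has rank at most two, so $A$ contributes $O(\tau)$. The contributions of $H$ are square summable over all positions and scales because the products of balls have bounded overlap.
\item For sufficiency, we cut the kernel of the commutator at the distance from the diagonal where Schur's test reaches $\tau$. The remainder is Hilbert--Schmidt.
\end{itemize}
Part (2) then follows from the subadditivity of $h\mapsto\|b(\cdot\,h)-b\|_p$.

Several ingredients are borrowed. The splitting goes back to Cwikel \cite{Cw}; see also \cite{HKRV}. Lemma~\ref{split} is an exact form of the classical fact that $S^p$ is a real interpolation space between $S^2$ and the bounded operators. Janson and Wolff observed that sufficiency needs only the size of the kernel. Mean oscillations serve as the intermediate quantity in \cite{RS,H2}, and pairs of balls on which the kernel has nearly constant argument are standard \cite{DLLW,H1}. The last step is a version of a familiar criterion for constancy \cite{Br}. Our contribution is the rank-two test of Lemma~\ref{osc} and the cut in Proposition~\ref{suff}, which we have not seen used for this problem. The method does not reach the exponents $p<2$ that are treated in \cite{H2} and matter in low dimensions.

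Section~\ref{s:prelim} contains the notation and the splitting lemma, and Section~\ref{s:kernel} the facts needed about the Riesz kernel. Parts (1) and (2) of Theorem~\ref{main} are proved in Sections~\ref{s:large} and~\ref{s:small}. Section~\ref{s:appl} treats other singular integrals.

We write $\|\cdot\|_p$ for the norm of $L^p(\HH^n)$, $\|A\|$ for the operator norm on $L^2(\HH^n)$, and $\fint$ for an average. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $p$ and the singular integral.

\section{Preliminaries on $\HH^n$}\label{s:prelim}

\subsection{Balls and dilations}
Lebesgue measure is invariant under left and right translations of $\HH^n$. The function $d$ is a left-invariant metric, and the automorphism $\delta_r(z,t)=(rz,r^2t)$ multiplies it by $r$. We denote the identity by $o$. The closed ball $B(x,r)$ has measure $\beta r^Q$, where $\beta=|B(o,1)|$, and Lebesgue's differentiation theorem holds for these balls.

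For measurable $\phi:(0,\infty)\to[0,\infty]$ and the exponent $p\ge1$ under consideration, put
\begin{equation}\label{e:star}
\|\phi\|_*^p:=\int_0^\infty\phi(r)^p\,\frac{dr}{r^{Q+1}}
=\frac1{Q\beta}\int_{\HH^n}\frac{\phi(\rho(h))^p}{\rho(h)^{2Q}}\,dh .
\end{equation}
Since $\|\phi(a\,\cdot)\|_*=a^{Q/p}\|\phi\|_*$ for $a>0$, the triangle inequality gives Hardy's inequality in the form
\begin{equation}\label{e:hardy}
\Big\|\sum_{j\ge0}\phi(2^{-j}\,\cdot)\Big\|_*\lesssim\|\phi\|_* .
\end{equation}

\subsection{A formula for the Schatten norm}
The singular values of a bounded operator $T$ on $L^2(\HH^n)$ are
$s_j(T)=\inf\{\|T-F\|:\operatorname{rank}F<j\}$, and $T\in S^p$ means that
$\|T\|_{S^p}^p=\sum_{j\ge1}s_j(T)^p$ is finite. An operator in $S^2$ is an integral operator, and its $S^2$ norm is the $L^2$ norm of its kernel. For $p>2$ and $s\ge0$, scaling gives
\begin{equation}\label{e:scalar}
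\int_0^\infty(s-\tau)_+^2\,\tau^{p-3}\,d\tau=c_p\,s^p,\qquad 0<c_p<\infty .
\end{equation}
Hence, if we set $E_T(\tau)=\sum_j(s_j(T)-\tau)_+^2$, then
\begin{equation}\label{e:schatten}
\int_0^\infty E_T(\tau)\,\tau^{p-3}\,d\tau=c_p\|T\|_{S^p}^p .
\end{equation}

\begin{lemma}\label{split}
Let $\tau>0$. If $T=A+H$ with $\|A\|\le\tau$, then $E_T(\tau)\le\|H\|_{S^2}^2$. If $T$ is compact, equality holds for some such splitting with $H\in S^2$.
\end{lemma}

\begin{proof}
The definition of $s_j$ gives $s_j(T)\le\tau+s_j(H)$, which proves the inequality. If $T=\sum_js_j\langle\cdot,g_j\rangle f_j$ is a singular value decomposition, take $H=\sum_j(s_j-\tau)_+\langle\cdot,g_j\rangle f_j$.
\end{proof}

\section{A lower bound for the Riesz kernel}\label{s:kernel}

We recall the standard description of $R_\ell$; see \cite{Fo} and \cite[Chapters I and XII]{St}. If $p_s>0$ is the heat kernel, then $(-\Delta_\HH)^{-1/2}$ is convolution with $I=\pi^{-1/2}\int_0^\infty s^{-1/2}p_s\,ds$. Away from $o$, the function $I$ is positive, smooth and homogeneous of degree $1-Q$. Up to a multiple of the identity, which commutes with $b$, the operator $R_\ell$ is principal value convolution with $K=X_\ell I$. The principal value exists almost everywhere for integrable functions. Thus, for bounded $f$ with bounded support and almost every $x$,
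\begin{equation}\label{e:comm}
[b,R_\ell]f(x)=\mathrm{p.v.}\!\int k(x,y)f(y)\,dy,\qquad k(x,y)=(b(x)-b(y))K(y^{-1}x).
\end{equation}
As usual, $[b,R_\ell]\in S^p$ means that this map extends to an operator in $S^p$.

We shall use only the following properties of $K$:
\begin{equation}\label{e:K}
K\in C(\HH^n\setminus\{o\}),\qquad K(\delta_rx)=r^{-Q}K(x),\qquad K\not\equiv0 .
\end{equation}
The first two are clear, and they imply $|K|\lesssim\rho^{-Q}$. The third is known \cite{DLLW} and is quickly checked. For $e=\exp X_\ell$ we have $e\exp(sX_\ell)=\delta_{1+s}e$ when $s>-1$, so
\[
K(e)=\frac{d}{ds}\Big|_{s=0}(1+s)^{1-Q}I(e)=(1-Q)I(e)\ne0 .
\]

\begin{lemma}\label{balls}
There are constants $\lambda\in\C\setminus\{0\}$ and $\Lambda>1$ with the following property. For every ball $U=B(x,r)$ there is a ball $V$ of radius $r$ such that
\[
r\le d(u,v)\le\Lambda r\quad\text{and}\quad
\Re\big(\lambda K(v^{-1}u)\big)\ge\frac1{|U|}\qquad(u\in U,\ v\in V).
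\]
\end{lemma}

\begin{proof}
Fix $e$ with $\rho(e)=1$ and $K(e)\ne0$. By continuity there is $0<\varepsilon\le1/4$ such that $\Re(K(v^{-1}u)/K(e))\ge1/2$ for $u\in U_0=B(o,\varepsilon)$ and $v\in V_0=B(e^{-1},\varepsilon)$. Here $1/2\le d(u,v)\le3/2$. So the pair $U_0,V_0$ has the required properties with $\lambda=2/(K(e)|U_0|)$ and $\Lambda=2/\varepsilon$. These properties are preserved by the map $g\mapsto x\,\delta_{r/\varepsilon}g$, which takes $U_0$ to $U$.
\end{proof}

\section{Theorem \ref{main}: the range $2n+2<p<\infty$}\label{s:large}

In this section $T=[b,R_\ell]$ and $Q\le p<\infty$. We allow $p=Q$ for use in Section~\ref{s:small}.

\subsection{The necessary condition}
Put
\[
b_r(x)=\fint_{B(x,r)}b,\qquad m(x,r)=\fint_{B(x,r)}|b(u)-b_r(x)|\,du .
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{osc}
If $T\in S^p$, then
$\displaystyle\int_0^\infty\!\!\int_{\HH^n}m(x,r)^p\,\frac{dx\,dr}{r^{Q+1}}\lesssim\|T\|_{S^p}^p$.
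\end{lemma}

\begin{proof}
Let $U=B(x,r)$ and $V$ be as in Lemma~\ref{balls}. For almost every $u\in U$,
\[
T\chi_V(u)=b(u)\int_VK(v^{-1}u)\,dv-\int_VK(v^{-1}u)b(v)\,dv .
\]
The first integral has modulus at least $1/|\lambda|$, the second is bounded on $U$, and $T\chi_V\in L^2$. Hence $b\in L^2(U)$. As $U$ is arbitrary, $b\in L^2_{\loc}$.

Fix $\tau>0$. By Lemma~\ref{split}, $T=A+H$, where $\|A\|\le\tau$ and the kernel $\eta$ of $H$ satisfies $\iint|\eta|^2=E_T(\tau)$. On $U\times V$, the function $k-\eta$ is the kernel of $\chi_UA\chi_V$.

Consider $D(u,v)=b(u)-b(v)$ on $U\times V$, and let $\sigma=\|D\|_{L^2(U\times V)}$. This kernel has rank at most two. Its singular value decomposition is therefore
\[
D(u,v)=\sigma_1f_1(u)\overline{g_1(v)}+\sigma_2f_2(u)\overline{g_2(v)},\qquad\sigma_1^2+\sigma_2^2=\sigma^2,
\]
with unit vectors $f_i\in L^2(U)$ and $g_i\in L^2(V)$. Since $k\overline D=K(v^{-1}u)|D|^2$, Lemma~\ref{balls} gives
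\begin{align*}
\frac{\sigma^2}{|\lambda||U|}\le\Big|\iint_{U\times V}k\overline D\,\Big|
&\le\sum_{i=1}^2\sigma_i|\langle Ag_i,f_i\rangle|+\Big|\iint_{U\times V}\eta\overline D\,\Big|\\
&\le\big(\sqrt2\,\tau+\|\eta\|_{L^2(U\times V)}\big)\sigma .
\end{align*}
On the other hand,
\[
m(x,r)\le2\fint_U\Big|b-\fint_Vb\,\Big|\le2\fint_U\fint_V|D|\le\frac{2\sigma}{|U|}.
\]
Thus $\widetilde m=m/(3|\lambda|)$ satisfies $\widetilde m(x,r)\le\tau+\|\eta\|_{L^2(U\times V)}$, and so
\[
(\widetilde m(x,r)-\tau)_+^2\le\iint_{d(x,u)\le r\le d(u,v)\le\Lambda r}|\eta(u,v)|^2\,du\,dv .
\]

Now integrate against $dx\,dr/r^{Q+1}$. For fixed $u\ne v$, the pairs $(x,r)$ that contribute on the right have measure
\[
\int_{d(u,v)/\Lambda}^{d(u,v)}|B(u,r)|\,\frac{dr}{r^{Q+1}}=\beta\log\Lambda .
\]
Consequently
\[
\int_0^\infty\!\!\int_{\HH^n}(\widetilde m(x,r)-\tau)_+^2\,\frac{dx\,dr}{r^{Q+1}}\le(\beta\log\Lambda)\,E_T(\tau).
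\]
Integrate this against $\tau^{p-3}\,d\tau$, using \eqref{e:scalar} on the left and \eqref{e:schatten} on the right.
\end{proof}

We pass from mean oscillations to differences by the usual telescoping argument. Let
\[
\omega(h)=\|b(\cdot\,h)-b\|_p,\qquad\Omega(r)=\sup_{\rho(h)\le r}\omega(h).
\]

\begin{proposition}\label{nec}
If $T\in S^p$, then $\|b\|_{\Bes}\lesssim\|\Omega\|_*\lesssim\|T\|_{S^p}$.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{e:besov} and \eqref{e:star}, because $\omega(h)\le\Omega(\rho(h))$. For the second, put $\mu(r)=\|m(\cdot,r)\|_p$, so that $\|\mu\|_*\lesssim\|T\|_{S^p}$ by Lemma~\ref{osc}.

If $\rho(h)\le r$, then $B(xh,r)\subset B(x,2r)$, whence $|b_r(xh)-b_{2r}(x)|\le2^Qm(x,2r)$. Therefore
\[
\|b_r(\cdot\,h)-b_{2r}\|_p\le2^Q\mu(2r).
\]
Take $h=o$ and sum over the radii $r/2,r/4,\dots$. By Lebesgue's differentiation theorem,
\[
\|b-b_r\|_p\le2^Q\sum_{j\ge0}\mu(2^{-j}r).
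\]
For $\rho(h)\le r$, these two estimates and the right invariance of the measure give
\[
\omega(h)\le\|b-b_r\|_p+\|b_r(\cdot\,h)-b_{2r}\|_p+\|b_{2r}-b\|_p
\le2^{Q+1}\sum_{j\ge0}\mu(2^{1-j}r).
\]
The same bound holds for $\Omega(r)$, and \eqref{e:hardy} yields $\|\Omega\|_*\lesssim\|\mu\|_*$.
\end{proof}

\subsection{The sufficient condition}

\begin{proposition}\label{suff}
If $b\in\Bes(\HH^n)$, then $T\in S^p$ and $\|T\|_{S^p}\lesssim\|b\|_{\Bes}$.
\end{proposition}

\begin{proof}
Choose $C$ with $|K|\le C\rho^{-Q}$. Then $|k|$ is at most the symmetric kernel $F(x,y)=C|b(x)-b(y)|\,d(x,y)^{-Q}$. Put
\[
N(x,r)=\int_{B(x,r)}F(x,y)\,dy,\qquad
M(x,y)=\max\{N(x,d(x,y)),\,N(y,d(x,y))\}.
\]
For $\tau>0$, let $A_\tau$ and $H_\tau$ have the kernels $k\chi_{\{M\le\tau\}}$ and $k\chi_{\{M>\tau\}}$.

For fixed $x$, every $y\ne x$ with $M(x,y)\le\tau$ lies in a ball $B(x,r)$ with $N(x,r)\le\tau$. These balls are nested, so $\int F\chi_{\{M\le\tau\}}\,dy\le\tau$. By symmetry the same holds for the integral in $x$. Schur's test gives $\|A_\tau\|\le\tau$.

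To estimate $H_\tau$ we first bound $M$. Let $a(x,r)=\fint_{B(x,r)}|b(x)-b(y)|\,dy$. Splitting $B(x,r)$ into dyadic annuli shows that $N(x,r)\lesssim\sum_{j\ge0}a(x,2^{-j}r)$. By \eqref{e:star}, \eqref{e:hardy} and Jensen's inequality,
\begin{align*}
\iint\frac{M(x,y)^p}{d(x,y)^{2Q}}\,dx\,dy
&\lesssim\int\|N(x,\cdot)\|_*^p\,dx\lesssim\int\|a(x,\cdot)\|_*^p\,dx\\
&\lesssim\iint|b(x)-b(y)|^p\int_{d(x,y)}^\infty\frac{dr}{r^{2Q+1}}\,dx\,dy\approx\|b\|_{\Bes}^p .
\end{align*}
Hence, by Fubini's theorem and H\"older's inequality with exponents $p/2$ and $p/(p-2)$,
\begin{equation}\label{e:HS}
\begin{split}
\int_0^\infty\Big(\iint_{M>\tau}F^2\Big)\tau^{p-3}\,d\tau
&=\frac{C^2}{p-2}\iint\frac{|b(x)-b(y)|^2M(x,y)^{p-2}}{d(x,y)^{2Q}}\,dx\,dy\\
&\lesssim\|b\|_{\Bes}^p .
\end{split}
\end{equation}

In particular $\iint_{M>\tau}F^2$, which is nonincreasing in $\tau$, is finite for every $\tau>0$. So the kernel $F=F\chi_{\{M\le\tau\}}+F\chi_{\{M>\tau\}}$ defines a bounded operator on $L^2$. It follows that the integral in \eqref{e:comm} converges absolutely almost everywhere, and that $T=A_\tau+H_\tau$. Lemma~\ref{split} now gives $E_T(\tau)\le\iint_{M>\tau}F^2$, and we conclude by \eqref{e:schatten} and \eqref{e:HS}.
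\end{proof}

Propositions~\ref{nec} and~\ref{suff} prove part (1) of Theorem~\ref{main}.

\section{Theorem \ref{main}: the range $0<p\le2n+2$}\label{s:small}

A constant symbol gives the zero commutator, and $S^p\subset S^Q$ for $p\le Q$. Part (2) therefore reduces to the next statement.

\begin{proposition}\label{const}
If $b\in L^1_{\loc}(\HH^n)$ and $[b,R_\ell]\in S^Q$, then $b$ is almost everywhere constant.
\end{proposition}

\begin{proof}
Proposition~\ref{nec} with $p=Q$ gives $\int_0^\infty(\Omega(r)/r)^Q\,dr/r<\infty$. So there are $r_i\to0$ with $\Omega(r_i)/r_i\to0$.

The triangle inequality and right invariance give $\omega(gh)\le\omega(g)+\omega(h)$. For $z\ne0$ and $J=\lceil|z|/r_i\rceil$ we have $(z,0)=(z/J,0)^J$, and hence
\[
\omega(z,0)\le J\,\omega(z/J,0)\le\Big(\frac{|z|}{r_i}+1\Big)\Omega(r_i)\longrightarrow0 .
\]
Every element of $\HH^n$ is a product of elements of the form $(z,0)$, because
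\[
(z,0)(w,0)(-z,0)(-w,0)=\Big(0,\,4\Im\sum_jz_j\overline{w_j}\Big).
\]
Thus $\omega\equiv0$. By \eqref{e:besov}, $b(x)=b(y)$ for almost every pair $(x,y)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Applications}\label{s:appl}

The proof used only \eqref{e:comm} and \eqref{e:K}, and it did not require $K$ to be real. It therefore gives the following.

\begin{corollary}\label{cor}
Theorem~\ref{main} holds with $[b,R_\ell]$ replaced by the operator \eqref{e:comm}, for any complex-valued kernel $K$ satisfying \eqref{e:K}.
\end{corollary}

This recovers the applications on $\HH^n$ given in \cite[Section 6]{FLL}.

\smallskip
(1) Away from $o$, the kernel of the Cauchy--Szeg\H{o} projection is a nonzero multiple of $(|z|^2+it)^{-n-1}$ \cite[Chapter XII]{St}, so \eqref{e:K} holds. The result in this case is due to Feldman and Rochberg \cite{FR}.

\smallskip
(2) Let $P=X_jX_k$ or $P=\partial_t$. By \cite{Fo}, the second order Riesz transform $P(-\Delta_\HH)^{-1}$ is a multiple of the identity plus principal value convolution with a kernel $K$ that is smooth away from $o$ and homogeneous of degree $-Q$. If $K$ vanished identically, we would have $P=c\Delta_\HH$ for some constant $c$. Let $x_i$ be the horizontal coordinate with $X_ix_i=1$, where $i\ne j$ in the case $P=X_jX_k$. Then $Px_i^2=0$ and $\Delta_\HH x_i^2=2$. This forces $c=0$ and $P=0$, which is false. So Corollary~\ref{cor} applies, with no need to compute $K$ or to study its zeros.

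\end{document}
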